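\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bsquare}{\hfill\hbox{\rule{6pt}{6pt}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\cal E}}
\newcommand{\D}{{\cal D}}
\newcommand{\FC}{{\cal F}C^{\infty}_0}

\begin{document}

\title{Non-local Dirichlet forms on sequence spaces\\
{\small Closability and strict quasi-regularity from a single estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albeverio, Kagawa, Yahagi and Yoshida attached non-local symmetric forms of
index $0<\alpha<2$ to a probability measure on a weighted $l^p$ space or on
$\R^{\N}$. They proved that these forms are closable and that, under tail
conditions, their closures are strictly quasi-regular. A short proof of these
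theorems is given, for all the state spaces and the whole range of $\alpha$.
It consists of one estimate in one variable and of dominated convergence. For
$\alpha>1$ the estimate is sharper than the original one. It shows that the
energies of the cut-off functions tend to zero, so that weak compactness and
Ces\`aro means are no longer needed.

\medskip\noindent
{\bf Key words.} Non-local Dirichlet forms, closability, quasi-regularity,
Hunt processes
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on a space $S$ of real sequences. Resample
the $i$-th coordinate of a point $x$ from its conditional law given the other
coordinates, and give the jump from $x_i$ to $t$ the weight
$|x_i-t|^{-1-\alpha}$. Summing over $i$, one obtains a symmetric form $\E$ on
$L^2(S;\mu)$. The main results of [AKYY 2021] say that $\E$ is closable
(Theorem 1 there) and that, under conditions on the tails of $\mu$, its closure
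is strictly quasi-regular (Theorems 2 and 3). It is then associated with a Hunt
process (Theorem 4). We reprove these four theorems, with the same numbering.

Let us recall the background. The general theory of quasi-regular forms is
found in [M,R 92]. For local forms in infinite dimensions see [A,R 90], for
criteria of quasi-regularity see [R,Schmuland 95], and for non-local forms
obtained by subordination see [A,R\"udiger 2003]. The theorems of [AKYY 2021]
were applied to quantum fields and particle systems in [AKKYY 2022]. The survey
[AKKYY 2023] outlines the original proof, and we know of no other.

That proof estimates the form separately for null functions, for cylinder
functions and for cut-off functions, in the last two cases once for
$\alpha\le1$ and once for $\alpha>1$. It then applies a lemma of
Banach--Alaoglu and Banach--Saks type three times: to place the cut-offs in the
domain, to make their Ces\`aro means converge, and to place the constants in
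the domain. Two observations remove most of this.

1) \ The joint law of a point and its resampled copy is symmetric, and both its
marginals are $\mu$. Hence null functions need no estimate at all. Moreover,
only jumps towards the origin have to be estimated, and one inequality
(Lemma 1) does this for cylinder functions and cut-offs alike.

2) \ For $\alpha>1$, a bound $L$ on the conditional density enters the original
estimate linearly, and the hypotheses then give only bounded energies for the
cut-offs. But a conditional law has total mass one, and this improves $L$ to
$L^{\alpha-1}$. Under the same hypotheses the energies now tend to zero. One
integrable majorant then controls all the limits, and it yields the compact
nest and the constants together (Lemma 2).

From [AKYY 2021] we keep the compact boxes, the product cut-offs and the
symmetry behind its formula (2.13). The proof of closability by almost
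everywhere convergent subsequences is the classical one for jump forms
(section 1.2 of [Fukushima 80]). Splitting a Riesz potential at an optimal
radius, as we do in Lemma 1, is a familiar device (cf.\ [Hedberg 72]). We quote
three general facts from [M,R 92], each stated where it is used. The original
proof uses the same three.

Section 2 defines the forms and states Theorem 1, which is proved in section 3.
Section 4 treats strict quasi-regularity, section 5 the associated processes,
and section 6 contains a brief outlook.

\section{The symmetric forms adapted to a measure}

The state space $S$ is $\R^{\N}$ with the product topology, or one of the Banach
spaces $l^p_{(\beta_i)}$, $1\le p\le\infty$, with weights $\beta_i>0$ and norm
$$
\Big(\sum_i\beta_i|x_i|^p\Big)^{1/p}\quad(p<\infty),\qquad\quad
\sup_i\beta_i|x_i|\quad(p=\infty).
$$
Let $\mu$ be a Borel probability measure on $S$, and let $X_i(x)=x_i$.
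Measurability and $L^2(S;\mu)$ refer to the $\sigma$-field ${\cal B}$ generated
by the $X_i$ (see Remark 1). Let $\FC$ be the linear span of the functions
$f(X_1,\dots,X_n)$ with $f\in C_0^\infty(\R^n)$, $n\in\N$. It is dense in
$L^2(S;\mu)$, by martingale convergence and the density of $C_0^\infty(\R^n)$ in
$L^2$ of any finite Borel measure on $\R^n$.

Denote by $\kappa_i(x,dt)$ the regular conditional law of $X_i$ given
$(X_j)_{j\ne i}$, and by $x^{i,t}$ the point $x$ with $x_i$ replaced by $t$. Fix
$0<\alpha<2$ and put $\E=\sum_i\E^{(i)}$, where
\begin{equation}
\E^{(i)}(u,v)=\int_S\int_{t\ne x_i}
\frac{\big(u(x)-u(x^{i,t})\big)\big(v(x)-v(x^{i,t})\big)}{|x_i-t|^{1+\alpha}}
\,\kappa_i(x,dt)\,\mu(dx).
\end{equation}
For $\alpha\le1$ nothing more is required of $\mu$. For $\alpha>1$ we assume
throughout, as in (2.11) and (2.12) of [AKYY 2021], that the conditional laws
have locally bounded densities. That is, for all $i$ and $R>0$ there is a finite
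constant $L_i(R)$ such that
\begin{equation}\label{density}
\kappa_i(x,dt)\le L_i(R)\,dt\quad\mbox{on }[-R,R],\qquad
\mbox{for $\mu$-a.e. }x.
\end{equation}
We take $L_i(R)$ to be the least such constant.

\begin{remark}\rm
For separable $S$, ${\cal B}$ is the Borel $\sigma$-field. In [AKYY 2021] the
two are identified also for $p=\infty$ (Remark 1-i) there). In that case the
distance to a point is ${\cal B}$-measurable, so ${\cal B}$ contains all
separable closed sets. Hence the two $\sigma$-fields agree up to null sets when
$\mu$ is carried by a separable set, as it is in Theorems 2--4. Statements
i)--iii) below concern cylinder functions only, and do not depend on which
$\sigma$-field is used.
\end{remark}

\begin{theorem}
Let $0<\alpha<2$, and assume \eqref{density} if $\alpha>1$. Then:\\
i) \ $\E$ is finite on $\FC$ and depends only on $\mu$-equivalence classes;\\
ii) \ $(\E,\FC)$ is closable in $L^2(S;\mu)$;\\
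iii) \ $(\E,\FC)$ is Markovian.\\
Its closure $(\E,\D)$ is therefore a Dirichlet form.
\end{theorem}

The domain $\D$ always carries the norm $(\|u\|_{L^2}^2+\E(u,u))^{1/2}$.

\section{Proof of Theorem 1}

Let $\pi_i$ be the law of the pair $(x,x^{i,t})$ under
$\kappa_i(x,dt)\mu(dx)$. Given the other coordinates, $x_i$ and $t$ are
independent and have the same law. Thus {\it $\pi_i$ is symmetric, and both its
marginals are $\mu$}. On $S\times S$ define
$$
J(dx,dy)=\sum_i\frac{I_{\{x_i\ne y_i\}}}{|x_i-y_i|^{1+\alpha}}\,\pi_i(dx,dy),
\qquad \nabla u(x,y)=u(x)-u(y),
$$
where $I$ denotes an indicator function. Then
\begin{equation}\label{grad}
\E(u,v)=\int\nabla u\,\nabla v\,dJ,
\end{equation}
and the statement on the marginals gives
\begin{equation}\label{null}
\mu(N)=0\quad\Longrightarrow\quad J\big((N\times S)\cup(S\times N)\big)=0.
\end{equation}
The following is our only estimate of the form.

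\begin{lemma}
Let $i\in\N$, $r,R>0$ and $A\in{\cal B}$. Suppose that $u$ is measurable and
\begin{equation}\label{hyp}
|u(x)-u(x^{i,t})|\le I_A(x)\,I_{[-R,R]}(t)\,\min\{1,|x_i-t|/r\}
\quad\mbox{whenever }|t|\le|x_i|.
\end{equation}
Then $\E^{(i)}(u,u)\le C_\alpha\,w_i(r,R)\,\mu(A)$, where
$C_\alpha=2+\frac4{2-\alpha}$ and
$$
w_i(r,R)=\begin{cases}
r^{-1-\alpha},&0<\alpha\le1,\\
r^{-2}L_i(R)^{\alpha-1},&1<\alpha<2.
\end{cases}
$$
\end{lemma}

\noindent{\bf Proof.}
By the symmetry of $\pi_i$, $\E^{(i)}(u,u)$ is at most twice the contribution of
$\{|t|\le|x_i|\}$. Therefore
$$
\E^{(i)}(u,u)\le2\int_A\int_{|t|\le R,\ t\ne x_i}
\frac{\min\{1,|x_i-t|^2/r^2\}}{|x_i-t|^{1+\alpha}}\,\kappa_i(x,dt)\,\mu(dx).
$$
If $\alpha\le1$, the integrand is at most $r^{-1-\alpha}$, because
$\min\{1,z^2\}\le z^{1+\alpha}$ for $z\ge0$.

If $\alpha>1$, it is at most $r^{-2}|x_i-t|^{1-\alpha}$. Let $L=L_i(R)$; we may
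suppose $L>0$, since otherwise the integral vanishes. Where $|x_i-t|>1/L$ use
$\kappa_i(x,\R)=1$, and elsewhere use \eqref{density}. For $\mu$-a.e.\ $x$ this
gives
$$
\int_{|t|\le R}|x_i-t|^{1-\alpha}\kappa_i(x,dt)
\le L^{\alpha-1}+L\int_{-1/L}^{1/L}|h|^{1-\alpha}dh
=\Big(1+\frac2{2-\alpha}\Big)L^{\alpha-1},
$$
and the lemma follows. \bsquare

\medskip\noindent{\bf Proof of i).}
By \eqref{null}, $u=v$ $\mu$-a.e.\ implies $\nabla u=\nabla v$ $J$-a.e., so $\E$
depends only on classes. For finiteness it suffices, by linearity of $\nabla$,
to consider $u=f(X_1,\dots,X_n)$, where $f$ is $1$-Lipschitz, $|f|\le\frac12$
and ${\rm supp}\,f\subset[-R,R]^n$. For $i\le n$, Lemma 1 applies with $r=1$ and
$A=S$. For $i>n$ we have $\E^{(i)}(u,u)=0$.

\medskip\noindent{\bf Proof of ii).}
Suppose that $u_n\to u$ in $L^2(S;\mu)$ and $\nabla u_n\to F$ in $L^2(J)$. Along
a subsequence $u_n\to u$ $\mu$-a.e., hence $\nabla u_n\to\nabla u$ $J$-a.e.\ by
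\eqref{null}. So $F=\nabla u$. The case $u=0$ is closability. The general case
shows that \eqref{grad} remains valid on $\D$.

\medskip\noindent{\bf Proof of iii).}
Given $\epsilon>0$, take a smooth $\varphi:\R\to[-\epsilon,1+\epsilon]$ with
$\varphi(t)=t$ on $[0,1]$ and $0\le\varphi'\le1$. We must show, for $u\in\FC$,
that $\varphi(u)\in\FC$ and $\E(\varphi(u),\varphi(u))\le\E(u,u)$. The
inequality holds because $|\nabla\varphi(u)|\le|\nabla u|$. Next, write
$u=f_1+\dots+f_n$ with $f_j\in C_0^\infty(\R^j)$, and put $s_0=0$,
$s_j=f_1+\dots+f_j$. Then
$\varphi(u)=\sum_j(\varphi(s_j)-\varphi(s_{j-1}))$. The $j$-th term is smooth on
$\R^j$ and vanishes outside ${\rm supp}\,f_j$, so $\varphi(u)\in\FC$.

Finally, the closure of a densely defined, closable, Markovian symmetric form is
a Dirichlet form (Proposition I-4.10 of [M,R 92]). \bsquare

\section{Strict quasi-regularity}

For a positive sequence $r=(r_i)$ let
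$$
B(r)=\{x\in\R^{\N}:\ |x_i|\le r_i\ \mbox{ for all } i\}.
$$
Call $r$ {\it admissible} for $l^p_{(\beta_i)}$ if $\sum_i\beta_ir_i^p<\infty$
(for $p<\infty$) or $\beta_ir_i\to0$ (for $p=\infty$). For $\R^{\N}$ every
positive sequence is called admissible. If $r$ is admissible, then $B(r)$ is a
compact subset of $S$. Indeed, it is compact in the product topology. In the
normed cases the tails of its elements are uniformly small, so that
coordinatewise convergence in $B(r)$ implies convergence in norm.

For an admissible sequence $a=(a_i)$ and a number $M_0>0$, consider the
conditions
\begin{gather}
\mu\Big(\bigcup_{M\in\N}B(Ma)\Big)=1,\label{H0}\\
\Lambda_1\equiv\sum_i a_i^{-1-\alpha}\,\mu(|X_i|>M_0a_i)<\infty,\label{H1}\\
\Lambda_2\equiv\sup_{M\ge M_0}M^{-\alpha}\sum_i
L_i(3Ma_i)\,a_i^{-\alpha}\,\mu(|X_i|>Ma_i)<\infty.\label{H2}
\end{gather}

\begin{theorem}
Let $0<\alpha\le1$. Then $1\in\D$ and $(\E,\D)$ is quasi-regular and strictly
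quasi-regular in each of the following cases:\\
i) \ $S=l^p_{(\beta_i)}$, $1\le p\le\infty$, and \eqref{H0}, \eqref{H1} hold for
some admissible $a$ and some $M_0$;\\
ii) \ $S=\R^{\N}$.
\end{theorem}

\begin{theorem}
Let $1<\alpha<2$ and assume \eqref{density}. The same conclusions hold in each
of the following cases:\\
i) \ $S=l^p_{(\beta_i)}$, $1\le p\le\infty$, and \eqref{H0}, \eqref{H1},
\eqref{H2} hold for some admissible $a$ and some $M_0$;\\
ii) \ $S=\R^{\N}$, and \eqref{H2} holds for some positive sequence $a$ and some
$M_0$.
\end{theorem}

\begin{remark}\rm
These statements contain all cases of Theorems 2 and 3 of [AKYY 2021], which are
written in terms of a sequence $(\gamma_i)$. The table gives the substitution
and, in the last three columns, the numbers of the corresponding hypotheses in
that paper.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$S$ & $a_i$ & our \eqref{H0} & our \eqref{H1} & our \eqref{H2}\\ \hline
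$l^p_{(\beta_i)}$, $p<\infty$ & $(\beta_i\gamma_i)^{-1/p}$
  & (4.4) & (4.3), (4.52) & (4.53)\\
$l^\infty_{(\beta_i)}$ & $(\beta_i\gamma_i)^{-1}$
  & (4.6) & (4.5), (4.54) & (4.55)\\
$\R^{\N}$ & $\gamma_i$ & & & (4.56)
\end{tabular}
\end{center}
The assumption made there that $\sum_i\gamma_i^{-1}<\infty$, respectively
$\gamma_i\uparrow\infty$, makes $a$ admissible. In every case the density bounds
$L_{M,i}$ used there are at least $L_i(3Ma_i)$.
\end{remark}

By Definition IV-3.1 of [M,R 92], $(\E,\D)$ is quasi-regular as soon as the
following hold (the definition asks only for quasi-continuity in (b)):
\begin{itemize}
\item[(a)] there are compact sets $K_1\subset K_2\subset\cdots$ such that the
elements of $\D$ vanishing outside some $K_n$ are dense in $\D$;
\item[(b)] the continuous elements of $\D$ are dense in $\D$, and countably many
of them separate the points of $S$.
\end{itemize}
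A quasi-regular form with $1\in\D$ is strictly quasi-regular, the cemetery being
adjoined to $S$ as an isolated point (Proposition V-2.15 of [M,R 92]).

Both theorems will follow from the next lemma. For $s>0$ put
$$
q_i(s)=w_i(s,3s)\,\mu(|X_i|>s).
$$

\begin{lemma}
Suppose that for every $\epsilon>0$ there is an admissible $r$ with
\begin{equation}\label{crit}
\mu(S\setminus B(r))+\sum_iq_i(r_i)\le\epsilon.
\end{equation}
Then $1\in\D$, and (a) and (b) hold.
\end{lemma}

\noindent{\bf Proof.}
Fix a smooth $\eta:\R\to[0,1]$ with $|\eta'|\le1$, equal to $1$ on $[-1,1]$ and
to $0$ outside $[-3,3]$. Property (b) holds because $\FC$ is dense in $\D$ and
contains the functions $X_k\prod_{i\le k}\eta(X_i/m)$, $k,m\in\N$.

Choose $r^{(n)}$ satisfying \eqref{crit} with $\epsilon=2^{-n}$, and define
$$
\eta_{n,i}=\eta\big(X_i/r^{(n)}_i\big),\qquad
\chi_{n,k}=\prod_{i\le k}\eta_{n,i},\qquad
\chi_n=\prod_{i\ge1}\eta_{n,i},\qquad
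G=\Big(\sum_{n,i}(\nabla\eta_{n,i})^2\Big)^{1/2}.
$$
If $|t|\le|x_i|$, then $\eta(x_i/s)=\eta(t/s)$ unless $|x_i|>s$ and
$|t|\le3s$. So $\eta(X_i/s)$ satisfies \eqref{hyp} with $r=s$, $R=3s$ and
$A=\{|X_i|>s\}$. As $\eta_{n,i}$ depends on $x_i$ alone, Lemma 1 gives
$$
\int G^2\,dJ=\sum_{n,i}\E^{(i)}(\eta_{n,i},\eta_{n,i})
\le C_\alpha\sum_{n,i}q_i\big(r^{(n)}_i\big)\le C_\alpha .
$$

Now let $u\in\FC$ or $u=1$. Then $u\chi_{n,k}\in\FC$ for all large $k$. For
$J$-a.e.\ $(x,y)$ the points $x$ and $y$ differ in just one coordinate, so at
most one factor of $\chi_{n,k}$ changes between them. Hence
$|\nabla\chi_{n,k}|\le G$ $J$-a.e., and for all $n$ and $k$
\begin{equation}\label{major}
|u\chi_{n,k}|\le\|u\|_\infty,\qquad\quad
|\nabla(u\chi_{n,k})|\le|\nabla u|+\|u\|_\infty\,G\ \in L^2(J).
\end{equation}
As $k\to\infty$, $u\chi_{n,k}\to u\chi_n$ pointwise, so $u\chi_n$ obeys the same
bounds. As $n\to\infty$, $u\chi_n\to u$ $\mu$-a.e.\ by the Borel--Cantelli
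lemma, because $\chi_n=1$ on $B(r^{(n)})$. By \eqref{null}, \eqref{major} and
dominated convergence, in both limits the functions converge in $L^2(S;\mu)$ and
their images under $\nabla$ converge in $L^2(J)$. Therefore
$$
u\chi_n\in\D,\qquad u\in\D,\qquad u\chi_n\to u\ \mbox{ in }\D .
$$
The case $u=1$ gives $1\in\D$. The case $u\in\FC$ gives (a), since $u\chi_n$
vanishes outside the compact set $K_n=\bigcup_{m\le n}B(3r^{(m)})$. \bsquare

\medskip\noindent{\bf Proof of Theorems 2 and 3.}
We verify \eqref{crit}. In Theorem 2-ii) let $a$ be any positive sequence. For
$\alpha\le1$ we have by definition
\begin{equation}\label{q1}
q_i(Ma_i)=M^{-1-\alpha}a_i^{-1-\alpha}\,\mu(|X_i|>Ma_i).
\end{equation}
For $\alpha>1$, the inequality $z^{\alpha-1}\le1+z$ with $z=a_iL_i(3Ma_i)$ gives
\begin{equation}\label{q2}
q_i(Ma_i)\le M^{-2}\big(a_i^{-1-\alpha}+L_i(3Ma_i)\,a_i^{-\alpha}\big)\,
\mu(|X_i|>Ma_i).
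\end{equation}

{\it The case $S=l^p_{(\beta_i)}$.} Summing over $i$, we get for $M\ge M_0$
$$
\sum_iq_i(Ma_i)\le\begin{cases}
\Lambda_1M^{-1-\alpha},&0<\alpha\le1,\\
\Lambda_1M^{-2}+\Lambda_2M^{\alpha-2},&1<\alpha<2.
\end{cases}
$$
This tends to $0$ as $M\to\infty$, and by \eqref{H0} so does
$\mu(S\setminus B(Ma))$. Take $r=Ma$ with $M$ large.

{\it The case $S=\R^{\N}$.} For each fixed $i$ we have $q_i(Ma_i)\to0$ as
$M\to\infty$, by \eqref{q1}, respectively by \eqref{q2} and \eqref{H2}. So we
can choose $r_i$ with $\mu(|X_i|>r_i)+q_i(r_i)\le2^{-i}\epsilon$. Summing over
$i$ gives \eqref{crit}. \bsquare

\begin{remark}\rm
For $S=\R^{\N}$ it matters that the radii are chosen one coordinate at a time.
The multiples of a prescribed box, which are used at this point in [AKYY 2021],
need not carry $\mu$. For instance, take $a_i=i$ and let $\mu$ be the unit mass
at $(i^2)_{i\in\N}$.
\end{remark}

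\section{Associated Markov processes and stochastic quantization}

\begin{theorem}
Under the hypotheses of Theorem 2 or Theorem 3, there is a Hunt process on $S$
that is properly associated with $(\E,\D)$ and has $\mu$ as an invariant measure.
\end{theorem}

\noindent{\bf Proof.}
We argue as in [AKYY 2021]. Every strictly quasi-regular Dirichlet form is
properly associated with a Hunt process (Theorem V-2.13 of [M,R 92]). Since
$1\in\D$ and $\E(1,\cdot)=0$, the semigroup satisfies $T_t1=1$. By symmetry,
$\int T_tu\,d\mu=\int u\,T_t1\,d\mu=\int u\,d\mu$ for all $u\in L^2(S;\mu)$.
\bsquare

\medskip\noindent{\bf Example.}
In section 5 of [AKYY 2021] the Euclidean $\Phi^4_d$ measures, $d=2,3$, are
realized as probability measures $\mu$ on $l^2_{(\lambda_i^4)}$, where
$0<\lambda_i\le1$ and $\sum_i\lambda_i^2<\infty$. We do not repeat that
construction. For any such $\mu$, take $S=l^2_{(\lambda_i^6)}$ and
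$a_i=\lambda_i^{-2}$, as is done there. Then $a$ is admissible, \eqref{H0} holds
since $\sup_i\lambda_i^2|X_i|<\infty$ a.e., and
$\Lambda_1\le\sum_i\lambda_i^{2+2\alpha}<\infty$. For $0<\alpha\le1$, Theorem 4
thus gives the process of Theorem 6 of that paper.

\section{Future developments}

The kernel $|x_i-t|^{-1-\alpha}$ entered only through its symmetry and through
Lemma 1. To treat another symmetric kernel, it is therefore enough to find the
corresponding quantities $w_i$ and to check \eqref{crit}. That condition is a
sufficient one. We do not know a description of all the measures $\mu$ for which
$(\E,\D)$ is quasi-regular.

\end{document}
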